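# Linear differential equations with an irregular singular point of arbitrary rank: the Stokes multipliers and the characteristic exponents

Claude

*Autonomous unpublished manuscript*

**Abstract**

For a system of linear differential equations with an irregular singular point, explicit formulas are derived for all the Stokes multipliers, the circuit matrix and the characteristic exponents in terms of the coefficients of a formal solution. The size of the system, the rank and the number $p$ of levels are arbitrary. Ramification and logarithms are admitted, and there is no genericity hypothesis. The formulas contain only weighted sums of the coefficients up to order $N$, with weights that depend on the equation through the exponential part of the formal solution alone. The error is $O(\exp(-cN/(\log N)^{4p-4}))$, so that the convergence is geometric if there is one level. For the characteristic exponents there is also a series without free parameters, which converges faster than any geometric series. No formula using only the coefficients up to order $N$ can have an error below $N^{-5N}$ for all equations, so these rates are optimal up to logarithmic factors in the exponent. The results extend Bühring's formula for second-order equations of rank three.

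## 1. Introduction

We are concerned with the system
$$\theta Y=A(z)Y,\qquad \theta=z\,\mathrm d/\mathrm dz,\tag{1.1}$$
where the complex $d\times d$ matrix $A$ is holomorphic for $R<|z|<\infty$, $R\ge1$, and has a pole of order $r\ge1$ at infinity. Nothing is assumed for $|z|\le R$, so the origin may be a second irregular singular point. Throughout, $z$ lies on the Riemann surface of the logarithm.

By the theorem of Hukuhara and Turrittin there are a positive integer $b$ and a formal solution
$$\hat Y=\hat F(z)\,z^Le^{Q(z)},\qquad \hat F(z)=\sum_{\nu=0,1/b,2/b,\dots}a_\nu z^{-\nu},\qquad\det\hat F\ne0,\tag{1.2}$$
with recursively known matrices $a_\nu$. Here $Q=\operatorname{diag}(q_1,\dots,q_d)$, the $q_\alpha$ are polynomials in $z^{1/b}$ without constant term, and the constant matrix $L$ commutes with $Q$. The substitution $z\to ze^{2\pi\mathrm i}$ permutes the $q_\alpha$. The distinct degrees
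$$0<k_1<k_2<\dots<k_p$$
in $z$ of the non-zero differences $q_\alpha-q_\beta$ are the *levels*. We assume $p\ge1$, since otherwise $\hat F$ converges.

Scalar equations are included. Our standing example is
$$z^2f''+zf'=V(z)f,\qquad V(z)=\sum_{m\le2k}V_mz^m,\qquad V_{2k}\ne0,\tag{1.3}$$
with a positive integer $k$. It has the single level $k$ and the formal solutions
$$\hat f_\kappa=e^{\kappa P(z)}z^{-\tau(\kappa)}\sum_{n\ge0}a_n(\kappa)z^{-n},\qquad\kappa=\pm1,\tag{1.4}$$
where $P=P_kz^k+\dots+P_1z$, $\tau(1)+\tau(-1)=k$ and $a_0(\kappa)=1$.

A fundamental solution of (1.1) has a circuit matrix $M$, defined by $Y(ze^{2\pi\mathrm i})=Y(z)M$. Its eigenvalues $e^{2\pi\mathrm i\omega_\alpha}$ define the characteristic exponents $\omega_\alpha$ modulo 1, and its eigenvectors give the Floquet solutions. For (1.3) the exponents are $\pm\omega$. They can be found numerically from an infinite determinant or an eigenvalue problem [15, 19]. Bühring [5] treated (1.3) for $k=3$ and a real Laurent polynomial $V$, and expressed $\cos2\pi\omega$ explicitly through the Stokes multipliers. There each multiplier is an infinite series, and each term of this series is a limit formed from recursively known coefficients.

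We obtain formulas of this kind for every system (1.1), with a single limit and an error estimate. The main result, Theorem 2, gives all the Stokes matrices and the circuit matrix. It rests on Theorem 1, which sums the formal solution in any direction on the Riemann surface, including directions where the solution is no longer asymptotic to it. Theorem 3 is a series for the characteristic exponents alone, and Theorem 4 is the lower bound.

Formulas for Stokes multipliers in terms of formal coefficients are known for second-order equations of any rank [10, 17], and for higher order in the case of rank one [16, 18]; see also [9]. According to the recent account in [12], the limit formulas of this type have been developed only for a single level, and then for small order or under genericity assumptions. For polynomial coefficients there are algorithms: that of [12] for the single level one, and that of van der Hoeven [8] for any levels. They solve auxiliary differential equations numerically, and we do not claim to improve on their complexity. The summation methods of Jurkat [13] (see also [2]) apply to multisummable series, but they use infinitely many coefficients at each step and we know of no rate of convergence for them. Costin and Dunne [6] treat the optimal continuation of a Borel transform from finitely many coefficients when its Riemann surface is given. To our knowledge, no explicit formula in finitely many formal coefficients, with a rate of convergence, was available for the general system (1.1).

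The proof uses three known ideas: Carleman's quenching function [1], pseudoanalytic extension [7], and the separation of the Stokes matrices by levels [11, 14]. The new ingredient is the change of variable of Section 3, which lets one contour integral deal with all the levels.

## 2. Sectorial solutions and their interpolation

A real number $\sigma$ is a *singular direction* if the leading term of some non-zero $q_\alpha-q_\beta$ is negative on the ray $\arg z=\sigma$. We number these directions increasingly as $\sigma_l$, $l\in\mathbb Z$, and let $n_0$ be their number in $[0,2\pi)$. The formal circuit matrix is defined by $\hat Y(ze^{2\pi\mathrm i})=\hat Y(z)\hat M$.

We use the following form of the multisummability theorem [3, 4, 11, 14]. Let $F_l$ be the sum of $\hat F$ in the directions between $\sigma_l$ and $\sigma_{l+1}$. Then $Y_l=F_lz^Le^Q$ is a fundamental solution of (1.1), and:

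**(S1)** $F_l\sim\hat F$ as $z\to\infty$, uniformly in closed subsectors of $\sigma_l-\pi/(2k_p)<\arg z<\sigma_{l+1}+\pi/(2k_p)$.

**(S2)** $Y_{l-1}=Y_lS_l$, where the $(\alpha,\beta)$ entry of $S_l-I$ vanishes unless the leading term of $q_\alpha-q_\beta$ is negative on the ray $\arg z=\sigma_l$.

**(S3)** $Y_{l+n_0}(ze^{2\pi\mathrm i})=Y_l(z)\hat M$.

The $S_l$ are the Stokes matrices, and the entries of $S_l-I$ are the Stokes multipliers. After a permutation of the indices, each $S_l$ is triangular with unit diagonal. From (S2) and (S3) we have
$$F_{l+bn_0}(ze^{2\pi\mathrm ib})=F_l(z),\qquad S_{l+n_0}=\hat M^{-1}S_l\hat M,\tag{2.1}$$
and the circuit matrix of $Y_0$ is
$$M=\hat MS_{n_0}\cdots S_1.\tag{2.2}$$
Each $F_l$ is understood to be continued analytically to all values of $\arg z$.

We put $\phi_l=\frac12(\sigma_l+\sigma_{l+1})$ and fix $\delta$ with
$$0<8\delta<\min_l(\sigma_{l+1}-\sigma_l).$$
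The positive constants $c,C$ depend only on $Q$, on $\delta$, and on the index $l$ and the angle $\psi$ under consideration. The constant $C_1$, the constants implied by $O$, and the meaning of "large" may depend on the equation as well. No constant depends on the parameters $N,K$ introduced below, and constants may change from line to line.

The first lemma provides a chain of functions leading from $F_l$ to the partial sums of $\hat F$. We write $\bar\partial$ for the Cauchy–Riemann operator in the variable $\log z$, and $E(z)=\exp(C_1|\log z|^2)$. The proof is given in Section 7.

**Lemma 1.** *Fix $l$. There are smooth matrix functions $H_0,\dots,H_p$, defined for large $|z|$ and all $\arg z$, such that $H_p=F_l$ and:*

(i) *$\|H_j\|\le E(z)\exp(C|z|^{k_j})$ for $1\le j\le p$.*

(ii) *$\|\bar\partial H_j\|\le E(z)\exp(-c|z|^{k_{j+1}})$ for $0\le j<p$.*

(iii) *If $1\le j\le p$ and $|\arg z-\phi_l|\le\pi/(2k_j)+3\delta$, then*
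$$\|H_j\|\le C_1,\qquad\|H_j-H_{j-1}\|\le C_1\exp(-c|z|^{k_j}).$$

(iv) *For every positive integer $N$,*
$$\Big\|H_0-\sum_{\nu\le N}a_\nu z^{-\nu}\Big\|\le C_1(CN)^{N/k_1}|z|^{-N},\qquad\|a_\nu\|\le C_1(CN)^{\nu/k_1}\quad(\nu\le N).$$

## 3. Summation of the formal solution by a contour integral

Let $N$ be a large integer and $2\le K\le\log N$. We define the scales
$$T=K^4(\log N)^2,\qquad N_j=NT^{2-2j}\quad(1\le j\le p),\qquad x=\frac{N_p}{K^3}=\frac{N}{K^{8p-5}(\log N)^{4p-4}}.\tag{3.1}$$
In the $s$-plane cut along the negative axis we put, with principal values,
$$g_j(s)=\frac{\log s}{k_j}+\delta\log\frac{Ks}{N_j},\qquad\chi_j(s)=\frac{\sqrt s}{\sqrt s+\sqrt{N_j/T}},$$
$$g(s)=g_p(s)+\sum_{j=1}^{p-1}\chi_j(s)\,[g_j(s)-g_{j+1}(s)].\tag{3.2}$$
Thus $g$ is close to $g_j$ when $|s|$ is comparable with $N_j$. For $l\in\mathbb Z$ and $\psi\in\mathbb R$ we define $\zeta(s)$ by
$$\log\zeta(s)=g(s)+\mathrm i\phi_l+\mathrm i(\psi-\phi_l)\frac xs.\tag{3.3}$$
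Then $\zeta(x)=\rho e^{\mathrm i\psi}$, where $\rho=e^{g(x)}$ does not depend on $l$ or $\psi$. The weights are
$$W_\nu(l,\psi)=\frac1{2\pi\mathrm i}\int_{-\infty}^{(x+)}e^{s-x}\,\zeta(s)^{-\nu}\,\frac{\mathrm ds}{s-x},\tag{3.4}$$
where the loop surrounds the half-line $(-\infty,x]$ in the positive sense. The integral converges because $|\chi_j|\le1$. It involves the equation only through the levels and the singular directions.

If there is one level $k$, then $x=N/K^3$ and $\rho=x^{1/k}K^{-2\delta}$. Expanding the last factor of $\zeta^{-\nu}$ and using Hankel's integral, we find
$$W_\nu(l,\psi)=(\rho e^{\mathrm i\phi_l})^{-\nu}\sum_{m=0}^\infty\frac{[\mathrm i\nu(\phi_l-\psi)]^m}{m!}\,J\Big(\frac\nu k+\delta\nu+m,\;x\Big),\tag{3.5}$$
where $J(a,x)=e^{-x}\sum_{n\ge0}x^{a+n}/\Gamma(a+n+1)$ is the normalized incomplete gamma function. For $\psi=\phi_l$ only the term $m=0$ remains, which is the familiar weight of a truncated Laplace transform.

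The purpose of (3.2) is the following. For each $j$, the quantity $|\zeta|^{k_j}$ passes from much smaller than $|s|$ to much larger than $|s|$ while $\zeta$ stays in the sector of Lemma 1(iii). To state this precisely, let
$$\gamma=\min\Big(\frac\pi6,\ \frac{\delta}{\delta+1/k_1}\Big),\qquad\Sigma=\Big\{s:\ |s|\ge\frac x2,\ |\arg s|\le\frac\pi2+\gamma\Big\}.$$

**Lemma 2.** *Let $C\le K\le\log N$, with $N$ large. For $s\in\Sigma$ and $1\le j\le p$:*

(a) *$|\zeta|^{k_j}\le CK^{-\delta k_j}|s|$ if $|s|\le N_j/K^2$.*

(b) *$|\arg\zeta-\phi_l|\le\pi/(2k_j)+3\delta$ if $N_j/K^2\le|s|\le N_j$.*

(c) *$|\zeta|^{k_j}\ge cK^{\delta k_j}|s|$ if $|s|\ge N_j$.*

(d) *$|\zeta|\ge N^c$. If $|s|\le N$, then also $|\log\zeta|\le C\log N$ and $|\zeta'/\zeta|\le1$.*

Cauchy's formula, applied to $e^{s-x}H_j(\zeta(s))$ between consecutive scales $N_j$, then leads to the following theorem. Its proof and that of Lemma 2 are postponed to Section 7.

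**Theorem 1.** *For every $l\in\mathbb Z$ and $\psi\in\mathbb R$ there is $K_0$, depending only on $Q,\delta,l,\psi$, such that*
$$F_l(\rho e^{\mathrm i\psi})=\sum_{\nu\le N}W_\nu(l,\psi)\,a_\nu+O(e^{-x/5})\tag{3.6}$$
*as $N\to\infty$, uniformly for $K_0\le K\le\log N$.*

Because of the uniformity, $K_0$ need not be known. The choice $K=\log\log N$ is admissible for every equation once $N$ is large.

## 4. The Stokes multipliers and the circuit matrix

We introduce the finite sums
$$Y_l^N(\psi)=\Big(\sum_{\nu\le N}W_\nu(l,\psi)\,a_\nu\Big)z^Le^{Q(z)},\qquad z=\rho e^{\mathrm i\psi},\tag{4.1}$$
and substitute them in the exact relations
$$S_l=Y_l(z)^{-1}Y_{l-1}(z),\qquad M=Y_0(z)^{-1}Y_0(ze^{2\pi\mathrm i}).\tag{4.2}$$
We have to check that this does not destroy the accuracy of (3.6).

By Lemma 2(a) at $s=x$ we have $\rho^{k_p}\le CK^{-\delta k_p}x$. The determinant of $F_l$ does not depend on $l$, by (S2). It is therefore asymptotic to $\det\hat F$ in all directions, and its modulus is at least $\rho^{-C_1}$. The matrix $Q$ enters (4.2) only through factors $e^{q_\alpha-q_\beta}$, whose modulus is at most $\exp(C\rho^{k_p})$.

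Together with Lemma 1(i) for $j=p$, this shows that the matrices $F_l^{\pm1}$ and $z^{\pm L}$ and the factors $e^{q_\alpha-q_\beta}$ at the points in question are all $O(e^{x/200})$, provided $K_0$ is large enough. In particular the sums in (4.1) are invertible for large $N$. The error in (3.6) is multiplied by at most six such factors: three from forming the quotient of the two sums, two powers of $z$, and one exponential. This proves our main result.

**Theorem 2.** *For every system (1.1) and every $l$ there is $K_0$, depending only on $Q,\delta,l$, such that, as $N\to\infty$ and uniformly for $K_0\le K\le\log N$, the Stokes matrix $S_l$ and the circuit matrix of $Y_0$ are given by*
$$S_l=Y_l^N(\sigma_l)^{-1}\,Y_{l-1}^N(\sigma_l)+O(e^{-x/6}),\tag{4.3}$$
$$M=Y_0^N(\phi_0-\pi)^{-1}\,Y_0^N(\phi_0+\pi)+O(e^{-x/6}).\tag{4.4}$$
*The coefficients of the polynomial $\prod_\alpha(\lambda-e^{2\pi\mathrm i\omega_\alpha})=\det(\lambda I-M)$ are obtained from (4.4) with an error of the same order. For fixed $K$ the error is*
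$$O\Big(\exp\Big(-\frac{c_KN}{(\log N)^{4p-4}}\Big)\Big),\qquad c_K=\tfrac16K^{5-8p}.$$

Formula (4.4) gives the circuit matrix in one step, without the product (2.2).

Let us write out (4.3) for the equation (1.3). We define coefficients $a_n^{(m)}(\kappa)$ by
$$\theta^m\hat f_\kappa=e^{\kappa P}z^{km-\tau(\kappa)}\sum_{n\ge0}a_n^{(m)}(\kappa)z^{-n}.$$
Thus $a_n^{(0)}=a_n$, coefficients with a negative subscript vanish, and
$$a_n^{(m+1)}=\kappa\sum_{i=1}^kiP_i\,a_{n-k+i}^{(m)}+\big(km+k-n-\tau(\kappa)\big)\,a_{n-k}^{(m)}.\tag{4.5}$$
The Wronskian is
$$\hat f_{-\kappa}\,\theta\hat f_\kappa-\hat f_\kappa\,\theta\hat f_{-\kappa}=2\kappa kP_k.\tag{4.6}$$
We apply Theorem 2 to the system for $(f,z^{-k}\theta f)$, with $\delta=1/(4k)$ and the weights (3.5). Let $\kappa$ be such that $\kappa P_ke^{\mathrm ik\sigma_l}>0$, and put $z=\rho e^{\mathrm i\sigma_l}$. The only multiplier in $S_l$ that can be non-zero is then
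$$\frac{e^{2\kappa P(z)}z^{k-2\tau(\kappa)}}{2\kappa kP_k}\sum_{m,n=0}^N\big[a_m(\kappa)a_n^{(1)}(\kappa)-a_m^{(1)}(\kappa)a_n(\kappa)\big]\,W_m(l-1,\sigma_l)\,W_n(l,\sigma_l)+O\big(e^{-N/(6K^3)}\big).\tag{4.7}$$
For $k=3$ this finite sum takes the place of the infinite series of limits in [5].

## 5. A series for the characteristic exponents

If only the characteristic exponents are wanted, there is an elementary route, based on the Taylor expansion of a solution in $\log z$. The matrix
$$U(z,\lambda)=Y(ze^\lambda)Y(z)^{-1}\tag{5.1}$$
is independent of the fundamental solution $Y$ and single-valued in $z$, and $\operatorname{tr}U(z,2\pi\mathrm in)=\operatorname{tr}M^n$. Its Taylor series is $\sum_m\lambda^mA_m(z)/m!$, where $A_m=(\theta^mY)Y^{-1}$. Hence
$$A_0=I,\qquad A_{m+1}=\theta A_m+A_mA.$$
The formal solution obeys the same recursion. So the Laurent series of $A_m$ at infinity is $(\mathcal D^m\hat F)\hat F^{-1}$, where
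$$\mathcal DX=\theta X+X(L+\theta Q).$$
Writing $\operatorname{CT}$ for the coefficient of $z^0$, we put
$$\mu_m=\operatorname{CT}\operatorname{tr}A_m=\operatorname{CT}\operatorname{tr}\big(\hat F^{-1}\mathcal D^m\hat F\big).\tag{5.2}$$
This is a finite bilinear expression in the coefficients of $\hat F$ and $\hat F^{-1}$ up to order $rm+O(1)$.

Let $h>0$, $|z|=2Re^h$ and $|\lambda|\le h$. Gronwall's inequality for $\partial U/\partial\lambda=A(ze^\lambda)U$ gives $\|U\|\le\exp(C_1he^{2rh})$. By Cauchy's estimate and averaging over the circle,
$$|\mu_m|/m!\le d\,h^{-m}\exp(C_1he^{2rh}).$$
For $h=(\log m)/(4r)$ this is at most $(C_1/\log m)^m$. If instead $h>2\pi|n|$ is fixed, the Taylor series at $\lambda=2\pi\mathrm in$ converges uniformly on the circle, and its trace can be averaged term by term. We arrive at

**Theorem 3.** *For every system (1.1) and every integer $n$,*
$$\sum_{\alpha=1}^de^{2\pi\mathrm in\omega_\alpha}=\sum_{m=0}^\infty\frac{(2\pi\mathrm in)^m}{m!}\,\mu_m,\qquad\frac{|\mu_m|}{m!}\le\Big(\frac{C_1}{\log m}\Big)^m\quad(m\ge2).\tag{5.3}$$

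The values $n=1,\dots,d$ determine all the exponents, by Newton's identities. The coefficients up to order $N$ give (5.3) with an error $O(\exp(-c'N\log\log N))$ for some $c'>0$.

For (1.3) we use the system for $(f,\theta f)$. By (4.6),
$$2kP_k\operatorname{tr}A_m=\sum_{\kappa=\pm1}\kappa\,\big(\hat f_{-\kappa}\,\theta^{m+1}\hat f_\kappa-\theta\hat f_{-\kappa}\cdot\theta^m\hat f_\kappa\big).$$
All the products here are formal Laurent series in $z$. Since $\operatorname{CT}\theta(\cdot)=0$, we may integrate by parts and obtain
$$kP_k\,\mu_m=(1+(-1)^m)\operatorname{CT}(\hat f_{-1}\,\theta^{m+1}\hat f_1).$$
With the coefficients (4.5), Theorem 3 becomes
$$\cos2\pi\omega=\frac1{kP_k}\sum_{m=0}^\infty\frac{(-4\pi^2)^m}{(2m)!}\sum_{n=0}^{2km}a_n(-1)\,a^{(2m+1)}_{2km-n}(1).\tag{5.4}$$
This holds for every rank and all complex coefficients, and it contains no limit apart from the series itself.

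If $V$ is a polynomial, the constant term of $A_m$ is $A(0)^m$. Then (5.4) reduces term by term to the series of $\cos(2\pi\sqrt{V_0})$. The corresponding reduction of the formula in [5] was checked there only numerically.

## 6. The attainable accuracy

We now ask how much accuracy the coefficients up to order $N$ can give by any method. Consider (1.3) with
$$V(z)=z^{2k}+\frac1{16}+\sum_{n\in\mathcal N}n^{-3n}z^{-n},\tag{6.1}$$
where $\mathcal N$ is a set of large integers. Here $P=z^k/k$, $\tau(\pm1)=k/2$ and $\hat M=(-1)^kI$. For empty $\mathcal N$ we have $\omega=\pm\frac14$. By continuity, $|\cos2\pi\omega|<\frac12$ if all the elements of $\mathcal N$ exceed a fixed bound, which we assume. The recurrence relation for $a_j(\kappa)$ involves $V_m$ only for $m\ge k-j$. So a term $z^{-n}$ in (6.1) has no influence on the $a_j(\kappa)$ with $j\le n$.

Let $u(z)=\sum u_nz^n$ be the upper right entry of $U(z,2\pi\mathrm i)$ for the system for $(f,\theta f)$. Let $M_l$ be the circuit matrix of $Y_l$. Its eigenvalues are distinct, and $M_{l-1}=S_l^{-1}M_lS_l$. If all the $M_l$ were diagonal, all the $S_l$ would be equal to $I$, and (2.2) would give $\cos2\pi\omega=\pm1$. Hence some $M_l=(m_{\alpha\beta})$ is not diagonal.

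Let $(f_1,f_{-1})$ be the first row of this $Y_l$. From $U(z,2\pi\mathrm i)=Y_lM_lY_l^{-1}$ we get
$$-2kP_k\,u=m_{12}f_1^2+(m_{22}-m_{11})f_1f_{-1}-m_{21}f_{-1}^2.$$
By (S1), $u$ grows exponentially with order $k\ge1$ on one of the rays $\sigma_l,\sigma_{l+1}$. Therefore $|u_n|\ge n^{-2n}$ for infinitely many $n>0$, since otherwise $u=O(\exp(C_1|z|^{1/2}))$.

Now add $\varepsilon z^{-n}$ to $V$. Variation of constants along the unit circle shows that $\cos2\pi\omega$ changes by
$$\frac\varepsilon2\int_0^{2\pi\mathrm i}u(e^\lambda)e^{-n\lambda}\,\mathrm d\lambda+O(\varepsilon^2)=\pi\mathrm i\,\varepsilon u_n+O(\varepsilon^2),\tag{6.2}$$
uniformly in $n$. With $\varepsilon=n^{-3n}$, the change has modulus at least $3n^{-5n}$ for infinitely many $n$.

Suppose that $\Psi_N$ is any function of the $a_j(\pm1)$ with $j\le N$. We construct $\mathcal N$ in steps, starting from the empty set. Given the present finite set, choose a large $n$ as above. The two equations with and without the term $n^{-3n}z^{-n}$ have the same value of $\Psi_n$. For one of them, therefore, $|\Psi_n-\cos2\pi\omega|\ge\frac32n^{-5n}$. We keep this equation and repeat the step.

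The later values of $n$ are taken so large that together they change $\cos2\pi\omega$ by less than $\frac12n^{-5n}$. They do not change $\Psi_n$. In the limit we obtain

**Theorem 4.** *Let $k\ge1$, and for each $N$ let $\Psi_N$ be an arbitrary function of the coefficients $a_j(\pm1)$, $j\le N$. There is an equation (1.3) of the form (6.1) such that*
$$|\Psi_N-\cos2\pi\omega|\ge N^{-5N}$$
*for infinitely many $N$.*

By (2.2), $\cos2\pi\omega$ is a fixed polynomial in the Stokes multipliers. So the same bound, up to a constant factor, applies to any method of approximating these multipliers.

The rates in Theorems 2 and 3 are thus optimal up to powers of $\log N$ in the exponent. We do not know whether weighted sums can converge geometrically when $p\ge2$. We have not tried to minimize the exponent $4p-4$ or the constant $K_0$, and we make no claim about the numerical performance of (4.3) and (4.4) for moderate $N$.

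## 7. Postponed proofs

In this section we renumber the singular directions so that the fixed index is $l=0$, and we write $\phi=\phi_0$.

### 7.1 Proof of Lemma 1

Put $k_0=0$. For $0\le j\le p$, let $S_l^{(j)}$ be obtained from $S_l$ by setting to zero the entries $(\alpha,\beta)$ for which $q_\alpha-q_\beta$ has degree greater than $k_j$. Then $S_l^{(0)}=I$ and $S_l^{(p)}=S_l$. Each $S_l^{(j)}$ is unipotent, and it is block diagonal with respect to the equivalence relation $\deg(q_\alpha-q_\beta)\le k_j$.

Define constant matrices $\Pi_{j,l}$, for all $l\in\mathbb Z$, by
$$\Pi_{j,0}=I,\qquad\Pi_{j,l}=S_l^{(j)}\Pi_{j,l-1}.$$
They are block diagonal in the same sense. By (2.1), the norms of $S_l$, $S_l^{(j)}$ and their inverses are at most $e^{C_1(1+|l|)}$. Hence $\|\Pi_{j,l}\|\le e^{C_1(1+l^2)}$.

For a constant matrix $X$ write $\langle X\rangle=z^Le^QXe^{-Q}z^{-L}$, and put
$$G_{j,l}=F_l\,\langle\Pi_{j,l}\rangle.$$
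Since $F_{l-1}=F_l\langle S_l\rangle$, we have
$$G_{j,l-1}-G_{j,l}=F_l\,\langle S_l-S_l^{(j)}\rangle\,\langle\Pi_{j,l-1}\rangle.\tag{7.1}$$
In particular $G_{p,l}=F_0$ for all $l$, whereas $G_{0,l}=F_l$.

Let $\eta=\min(\delta,\pi/(4k_p))$. Choose a smooth function $\vartheta$ on the real line with values in $[0,1]$, equal to $0$ to the left of $-\eta/2$ and to $1$ to the right of $\eta/2$. We define
$$H_j=\begin{cases}G_{j,l}&\text{if }\sigma_l+\eta\le\arg z\le\sigma_{l+1}-\eta,\\ G_{j,l-1}+\vartheta(\arg z-\sigma_l)\,(G_{j,l}-G_{j,l-1})&\text{if }|\arg z-\sigma_l|\le\eta.\end{cases}$$
Then $H_p=F_0$. Wherever $F_l$ occurs in this definition, it is bounded uniformly in $l$, by (S1) and (2.1). Moreover $|l|\le C(1+|\arg z|)$ there. So the norms of $z^{\pm L}$ and of all the constant matrices involved are at most $E(z)$.

*Proof of (i).* By the block structure, $\langle\Pi_{j,l}\rangle$ contains only exponentials $e^{q_\alpha-q_\beta}$ of degree at most $k_j$.

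*Proof of (ii).* Only the sectors $|\arg z-\sigma_l|\le\eta$ contribute, and there $\bar\partial H_j$ is a bounded multiple of (7.1). By (S2), the exponentials in $\langle S_l-S_l^{(j)}\rangle$ are at most $\exp(-c|z|^{k_{j+1}})$ in such a sector. For large $|z|$ this absorbs the factor $\exp(C|z|^{k_j})$ coming from $\langle\Pi_{j,l-1}\rangle$.

*Proof of (iii).* At a point of the given sector, $H_j$ and $H_{j-1}$ involve a bounded number of Stokes matrices $S_i$. Each of their directions $\sigma_i$ lies between $\phi$ and $\arg z$, or within $\eta$ of $\arg z$. As $|\sigma_i-\phi|>4\delta$, we have
$$|\arg z-\sigma_i|\le\max\Big(\eta,\ \frac\pi{2k_j}-\delta\Big)<\frac\pi{2k_j}.$$
Consequently every exponential of degree $k\le k_j$ that occurs in $\langle S_i-I\rangle$ is at most $\exp(-c|z|^k)$. It follows that $\langle S_i^{(j)}\rangle$ and $\langle S_i^{(j-1)}\rangle$ tend to $I$ as $z\to\infty$, and that their difference is $O(\exp(-c|z|^{k_j}))$. The same holds for their inverses, and hence for the products $\langle\Pi_{j,l}\rangle$ and $\langle\Pi_{j-1,l}\rangle$. This gives both estimates.

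*Proof of (iv).* This is the usual Cauchy–Heine argument. By (2.1), $H_0$ is a single-valued function of $t=z^{1/b}$, and by (S1) it is asymptotic to $\hat F$ in all directions. Extend it smoothly to the whole $t$-plane and put $B=\partial H_0/\partial\bar t$. By (ii), $\|B(t)\|\le C_1\exp(-2c|t|^{bk_1})$ with a new constant $c$. The Cauchy–Pompeiu formula gives, for each $n\ge1$,
$$H_0(t)=a_0+\frac1\pi\sum_{i=1}^nt^{-i}\iint w^{i-1}B(w)\,\mathrm d^2w+\frac{t^{-n}}\pi\iint\frac{w^nB(w)}{t-w}\,\mathrm d^2w.$$
The integral of $\exp(-c|w|^{bk_1})/|t-w|$ over the plane is bounded uniformly in $t$. Also
$$|w|^n\exp(-c|w|^{bk_1})\le(Cn/b)^{n/(bk_1)}.$$
Thus the last term is at most $C_1(Cn/b)^{n/(bk_1)}|t|^{-n}$, and by the uniqueness of asymptotic expansions the coefficient of $t^{-i}$ is $a_{i/b}$. Taking $n=bN$ gives the first estimate. The same two bounds with $t=0$ and $n=b\nu$ give the second. This completes the proof of Lemma 1.

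### 7.2 Proof of Lemma 2

For $i<p$ put
$$D_i=g_i-g_{i+1}=\Big(\frac1{k_i}-\frac1{k_{i+1}}\Big)\log s-2\delta\log T.$$
On $\Sigma$ we have $\log|s|\ge\frac12\log N$, while $\log T=O(\log\log N)$. Hence, for large $N$,
$$|\arg D_i|\le\pi/6,\qquad|D_i|\le C\log|s|.$$
We have $\chi_i=v_i/(1+v_i)$, where $v_i=(Ts/N_i)^{1/2}$ and $|\arg v_i|\le\pi/3$. So $\chi_i$ and $1-\chi_i$ have arguments in $[-\pi/3,\pi/3]$, and
$$|\chi_i|\le\min(1,|v_i|),\qquad|1-\chi_i|\le\min(1,|v_i|^{-1}).$$
In particular
$$\operatorname{Re}(\chi_iD_i)\ge0,\qquad\operatorname{Re}\big((1-\chi_i)D_i\big)\ge0.\tag{7.2}$$
For each $j$, formula (3.2) can be rewritten as
$$g=g_j+\sum_{i<j}\chi_iD_i-\sum_{i=j}^{p-1}(1-\chi_i)D_i.\tag{7.3}$$

If $|s|\le N_j$ and $i<j$, then $|v_i|^2\le1/T$. The first sum in (7.3) is then at most $C(\log N)/\sqrt T=C/K^2$ in modulus.

If $|s|\ge N_j/K^2$ and $i\ge j$, then $|v_i|^2\ge T|s|/N_j$. Since $(\log|s|)/\sqrt{|s|}$ decreases, the second sum is then at most $CK(\log N)/\sqrt T=C/K$ in modulus.

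The last term of (3.3) is bounded by $C$ on $\Sigma$, and by $C/K$ if $|s|\ge N_p/K^2$. With (7.2) we conclude that
$$\log|\zeta|\le\operatorname{Re}g_j+C\quad(|s|\le N_j),\qquad\log|\zeta|\ge\operatorname{Re}g_j-C\quad(|s|\ge N_j/K^2).$$
As $k_j\operatorname{Re}g_j=\log|s|+\delta k_j\log(K|s|/N_j)$, this proves (a) and (c).

In the range of (b) both sums are small, so
$$|\arg\zeta-\phi|\le\Big(\frac1{k_j}+\delta\Big)\Big(\frac\pi2+\gamma\Big)+\frac CK\le\frac\pi{2k_j}+\Big(\frac\pi2+1\Big)\delta+\frac CK.$$
This gives (b) when $K$ exceeds a suitable constant.

Finally, (3.2) and (7.2) give $\operatorname{Re}g\ge\operatorname{Re}g_p\ge c\log N$ on $\Sigma$. For $|s|\le N$ we have $|g|\le C\log N$. From $\chi_i'=\chi_i(1-\chi_i)/(2s)$ we get $|\zeta'/\zeta|\le C(\log N)/|s|\le1$. This proves (d).

### 7.3 Proof of Theorem 1

Put $N_{p+1}=x/2$ and
$$\Delta_j=\{s\in\Sigma:N_{j+1}\le|s|\le N_j\},\qquad\Gamma_j=\{s\in\Sigma:|s|=N_j\},$$
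with the arcs $\Gamma_j$ oriented counterclockwise. Let
$$\Omega(s)=\frac{e^{s-x}}{s-x},\qquad h_j(s)=H_j(\zeta(s)),\qquad E_N=\exp\big(C_1(\log N)^2\big).$$
By Lemma 2(d), Lemma 1 applies at $\zeta(s)$ for $s\in\Sigma$, $|s|\le N$, with $E_N$ in place of $E(z)$. Also $\|\partial h_j/\partial\bar s\|\le\|(\bar\partial H_j)(\zeta)\|$ there.

The function $h_p=F_0(\zeta)$ is holomorphic, and the pole $s=x$ lies inside $\Delta_p$. We apply the Cauchy–Pompeiu formula to $\Omega h_j$ on $\Delta_j$ and add over $j$. The result is
$$\begin{aligned}2\pi\mathrm i\,F_0(\rho e^{\mathrm i\psi})={}&\int_{\Gamma_1}\Omega h_0\,\mathrm ds+\sum_{j=1}^p\int_{\Gamma_j}\Omega\,(h_j-h_{j-1})\,\mathrm ds-\int_{\Gamma_{p+1}}\Omega h_p\,\mathrm ds\\&+\sum_{j=1}^p\int_{\Lambda_j}\Omega h_j\,\mathrm ds-2\mathrm i\sum_{j=1}^{p-1}\iint_{\Delta_j}\Omega\,\frac{\partial h_j}{\partial\bar s}\,\mathrm d^2s,\end{aligned}\tag{7.4}$$
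where $\Lambda_j$ consists of the two straight sides of $\Delta_j$. On all these domains of integration $|s-x|\ge1$, so $|\Omega|\le e^{\operatorname{Re}s-x}$.

We estimate the integrands in turn. Each step requires only that $K$ exceed a constant depending on $Q,\delta,l,\psi$, and $K_0$ is the largest of these constants.

*The arcs $\Gamma_j$, $1\le j\le p$.* By (b), (c) and (iii),
$$\|h_j-h_{j-1}\|\le C_1\exp(-cK^{\delta k_j}N_j)\le C_1e^{-N_j}.$$
The integrand is at most $C_1e^{-x}$.

*The inner arc $\Gamma_{p+1}$.* By (a) and (i),
$$\|h_p\|\le E_N\exp(CK^{-\delta k_p}x)\le E_Ne^{x/4}.$$
Since $\operatorname{Re}s\le x/2$, the integrand is at most $E_Ne^{-x/4}$.

*The sides $\Lambda_j$.* Here $\operatorname{Re}s=-|s|\sin\gamma$. If $|s|\le N_j/K^2$, then (a) and (i) give
$$\|h_j\|\le E_N\exp(CK^{-\delta k_j}|s|)\le E_Ne^{|s|\sin\gamma}.$$
If $|s|\ge N_j/K^2$, then (b) and (iii) give $\|h_j\|\le C_1$. In both cases the integrand is at most $E_Ne^{-x}$.

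*The regions $\Delta_j$, $j<p$.* Here $|s|\ge N_{j+1}$, so by (c) and (ii)
$$\|\partial h_j/\partial\bar s\|\le E_N\exp(-cK^{\delta k_{j+1}}|s|)\le E_Ne^{-|s|}.$$
The integrand is at most $E_Ne^{-x}$.

*The first term of (7.4).* Let $\Phi(s)=\sum_{\nu\le N}a_\nu\zeta(s)^{-\nu}$. For $s\in\Sigma$ with $|s|\ge N$, (c) gives $|\zeta|^{k_1}\ge cK^{\delta k_1}N$. By (iv) we then have $\|h_0-\Phi\|\le C_1e^{-N}$ on $\Gamma_1$, and $\|\Phi\|\le C_1N$ on the two rays $\arg s=\pm(\pi/2+\gamma)$, $|s|\ge N$. We may therefore replace $h_0$ by $\Phi$ and prolong $\Gamma_1$ by these rays, at the cost of $O(Ne^{-x})$. The prolonged contour can be deformed into the loop of (3.4). Hence
$$\int_{\Gamma_1}\Omega h_0\,\mathrm ds=2\pi\mathrm i\sum_{\nu\le N}W_\nu(0,\psi)\,a_\nu+O(Ne^{-x}).$$

The lengths and areas in (7.4) are $O(N^2)$, so the total error is $O(N^2E_Ne^{-x/4})$. By (3.1) and $K\le\log N$ we have $x\ge N/(\log N)^{12p}$. The error is therefore $O(e^{-x/5})$, and the proof of Theorem 1 is complete.
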